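\documentclass[11pt,oneside,a4paper]{amsart}

\usepackage{amsmath,amssymb}

\title{Direct images of general line bundles on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\tensor}{\otimes}
\newcommand{\isom}{\cong}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\maketitle

\section{Introduction}

Let $\pi\colon X\to Y$ be a covering of degree $n\geq 2$ between smooth
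connected complex projective curves, where $Y$ has genus $g\geq 2$ and $X$
has genus $g_X$. The direct image of a line bundle $L$ on $X$ is a vector
bundle $\pi_*L$ of rank $n$ on $Y$. This paper is about two questions. When
is the general bundle on $Y$ obtained in this way, and when can $L$ be
recovered from $\pi_*L$? Line bundles on $X$ depend on $g_X$ parameters and
stable bundles on $Y$ on
\[N=n^2(g-1)+1\]
parameters, so one hopes that the answers depend only on the sign of
$g_X-N$. I prove that for a general covering the map $L\mapsto\pi_*L$ does
have the largest rank these dimensions allow. I also prove this for
\emph{every} covering with doubly transitive monodromy, provided that
$|g_X-N|\geq (n-1)^2$.

\subsection{}
The model for such results is a theorem of Beauville, Narasimhan and Ramanan
\cite{BNR}, building on work of Hitchin \cite{Hi}. They showed that the
direct image map is dominant for suitable spectral curves in the cotangent
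bundle of $Y$. These have $g_X=N$, and the proof uses the Hitchin system,
which is not available for other coverings. At the opposite extreme, direct
image along an \'etale covering is a finite morphism of moduli spaces
\cite{We}.

For an arbitrary covering even the stability of $\pi_*L$ is a problem.
Beauville conjectured that $\pi_*L$ is stable for general $L$, and proved
this when $\pi$ is \'etale, or when $n$ or $|\chi(L)|$ is small compared with
$g$ \cite{Be1,Be2}. Coskun, Larson and Vogt proved the conjecture for a
general member of each component of the Hurwitz space \cite{CLV1}; see
\cite{CLV2} for a survey. I know of no earlier determination of the rank of
the direct image map, even for a general covering.

\subsection{}
Fix an even integer $b>0$. The simply branched coverings of $Y$ of degree $n$
with $b$ branch points, which do not factor through a nontrivial \'etale
covering of $Y$, are parametrised by an irreducible variety
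$\mathcal H_{n,b}$. This is a theorem of Gabai and Kazez \cite{GK}; see also
\cite[Section 2]{CLV1}. In the statements below the degree $d$ of $L$ is an
arbitrary fixed integer, and a general bundle on $Y$ means a general stable
bundle with the same rank and degree as $\pi_*L$.

\begin{thm}
\label{general}
Let $\pi\colon X\to Y$ be a general member of $\mathcal H_{n,b}$.
\begin{itemize}
\item[(a)] If $g_X\geq N$ then a general bundle on $Y$ is the direct image of
a line bundle on $X$.
\item[(b)] If $g_X\leq N$ and $L$ is general then only finitely many line
bundles $L'$ satisfy $\pi_*L'\isom\pi_*L$.
\item[(c)] If $g_X\leq N-n(n-1)$ and $L$ is general then every such $L'$ is
the pullback of $L$ by an automorphism of $X$ over $Y$.
\end{itemize}
\end{thm}

Here $\pi_*L$ is stable for general $L$ by \cite{CLV1}, so counting
dimensions shows that the inequalities in (a) and (b) are also necessary. The
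next result assumes nothing about the position of the branch points or the
type of the ramification.

\begin{thm}
\label{every}
Let $\pi\colon X\to Y$ be any covering whose monodromy group is doubly
transitive. Then the conclusions of Theorem \ref{general}(a), (b) and (c)
hold under the respective hypotheses
\[g_X\geq N+(n-1)^2,\qquad g_X\leq N-(n-1)^2,\qquad
g_X\leq N-(n-1)(2n-1).\]
\end{thm}

The error terms do not depend on $g$. When $n\geq 3$ the coverings in both
theorems have no nontrivial automorphisms, so (c) says that $\pi_*L$
determines $L$. Some hypothesis on the monodromy is needed (Example
\ref{factor}), and Theorem \ref{criteria} gives a version for all coverings
in terms of intersection numbers on $X\times X$.

\subsection{}
Theorem \ref{every}(a) implies Beauville's conjecture for line bundles on the
coverings to which it applies. In fact stability holds in a larger range.

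\begin{thm}
\label{stable}
Let $\pi\colon X\to Y$ be any covering with doubly transitive monodromy, and
suppose that $g_X-g>(n-1)^2$. Then $\pi_*L$ is stable for a general line
bundle $L$ of any degree.
\end{thm}

Two things are left undone. I do not prove Beauville's conjecture for all
coverings. Nor do I know whether a special doubly transitive covering with
$|g_X-N|<(n-1)^2$ can have a direct image map of less than maximal rank.

\subsection{}
The derivative of $L\mapsto\pi_*L$ is controlled by the cohomology of a line
bundle on the curve $R\subset X\times_Y X$ residual to the diagonal. As $L$
moves, this line bundle is twisted by $L\boxtimes L^{-1}$. Such twists
usually form a very small part of $\Pic(R)$, and the general one can have
both $H^0$ and $H^1$ nonzero. The difficulty is of the same kind as that of
Raynaud's bundles without theta divisor \cite{Ra}.

The main step is Theorem \ref{vanishing}, which bounds this failure. If $R$
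is irreducible and the general twist has a section, then its $H^1$ has
dimension at most $(n-1)^2$. The proof uses the sections belonging to the
neighbouring line bundles $L(x-z)$, and lets the points $z$ move into the
fibre of $\pi$ through $x$. Theorem \ref{general} follows by applying this
bound to an \'etale covering and then using a nodal degeneration of the kind
introduced in \cite{CLV1}.

\subsection*{Notation}
A statement about a general point of a variety is one that holds on a dense
Zariski open subset. I write $K_X$ and $K_Y$ for the canonical bundles,
$\omega_\pi=K_X\tensor\pi^*K_Y^{-1}$, and $b=\deg\omega_\pi$ for the degree
of the ramification divisor. The Riemann--Hurwitz formula gives
\begin{equation}
\label{rh}
g_X-N=\frac b2-n(n-1)(g-1),\qquad g_X-g=\frac b2+(n-1)(g-1).
\end{equation}
The dualising sheaf of a curve $\Gamma$ on a smooth surface is denoted
$\omega_\Gamma$. For a vector bundle $E$ on $Y$, the trace pairing and Serre
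duality are used to identify the dual of $H^1(\sEnd E)$ with
$H^0(\sEnd E\tensor K_Y)$.

% ********************************************************************

\section{The residual curve}

This section expresses the derivative of the direct image map in terms of
line bundles on a curve in $X\times X$, and computes the Euler
characteristics that will be needed later.

Let $p_1$ and $p_2$ be the projections of $X\times X$. The fibre product
$C=X\times_Y X$ is the pullback of the diagonal of $Y\times Y$, and is
therefore an effective divisor on $X\times X$. It is reduced because $\pi$ is
generically \'etale. Write
\[C=\Delta+R,\]
where $\Delta$ is the diagonal, and let $f$ denote the finite map from $C$,
or from any curve contained in $C$, to $Y$. Each component of $C$ maps
finitely onto $X$ under both projections. The components of $R$ correspond to
the orbits of the monodromy group on ordered pairs of distinct sheets, so $R$
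is irreducible precisely when the monodromy is doubly transitive.

Given a line bundle $L$ on $X$, define two line bundles on $R$ by
\[Q_L=\big(p_1^*L\tensor p_2^*(L^{-1}\tensor\omega_\pi)\big)|_R,\qquad
H_L=\omega_R\tensor Q_L^{-1}.\]
Put $E=\pi_*L$. The action of $\pi_*\OO_X$ on $E$ induces a map
\[\kappa_L\colon H^1(\OO_X)\lra H^1(\sEnd E),\]
which is the Kodaira--Spencer map at $L$ of the family of direct images
parametrised by $\Pic^d(X)$.

\begin{lemma}
\label{sequence}
There is an exact sequence of vector bundles on $Y$
\[0\lra\pi_*\OO_X\lra\sEnd E\lra f_*Q_L\lra 0,\]
and $f_*H_L$ is the subbundle of $\sEnd E\tensor K_Y$ orthogonal to
$\pi_*\OO_X$. The annihilator of the image of $\kappa_L$ is $H^0(H_L)$. If
$H^1(H_L)=0$ then $E$ is simple and $\kappa_L$ is injective.
\end{lemma}

\begin{proof}
Duality for $\pi$ gives $E^\vee=\pi_*(L^{-1}\tensor\omega_\pi)$. Hence
$\sEnd E=E\tensor E^\vee$ is the direct image of the line bundle
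$p_1^*L\tensor p_2^*(L^{-1}\tensor\omega_\pi)$ on $C$. Functions pulled back
by $p_1$ act by composition on the left, and those pulled back by $p_2$ by
composition on the right. The local sections killed by the ideal of $\Delta$
are thus the $\OO_X$-linear endomorphisms of $L$, and these form the subsheaf
$\pi_*\OO_X$. If $u$ and $v$ are local equations for $\Delta$ and $R$, the
annihilator of $u$ in $\OO_{X\times X}/(uv)$ is generated by $v$. The
quotient of $\sEnd E$ by $\pi_*\OO_X$ is therefore obtained by restricting to
$R$, which gives the sequence.

Duality for the finite flat map $R\to Y$ gives
$f_*H_L=(f_*Q_L)^\vee\tensor K_Y$. The remaining statements follow from the
long exact sequence in cohomology, since $H^i(Q_L)$ is dual to
$H^{1-i}(H_L)$.
\end{proof}

When $R$ is reducible one has to keep track of sections which vanish on some
of its components.

\begin{defn}
A \emph{subcurve} of $R$ is a nonempty union $\Gamma$ of irreducible
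components of $R$. For each subcurve set
\[m(\Gamma)=\frac 1n\deg(\Gamma\to Y),\qquad
w(\Gamma)=\frac 12\,\Gamma\cdot(C-\Gamma),\qquad
t(\Gamma)=\Gamma\cdot\Delta.\]
If $M$ is a line bundle on $R$, let $M^\Gamma\subset M$ be the subsheaf of
sections vanishing on $R-\Gamma$.
\end{defn}

Both projections $\Gamma\to X$ have degree $m(\Gamma)$. The sheaf $M^\Gamma$
is a line bundle on $\Gamma$, namely $M|_\Gamma\tensor\OO_\Gamma(\Gamma-R)$.

\begin{lemma}
\label{chi}
Let $\Gamma$ be a subcurve with invariants $m$, $w$ and $t$, and let $D$ be a
divisor on $Y$. Then
\begin{align*}
\chi\big(H_L(-f^*D)^\Gamma\big)&=mn(g-1-\deg D)-w,\\
\chi\big(Q_L(f^*D)^\Gamma\big)&=t-w-mn(g-1-\deg D).
\end{align*}
For $\Gamma=R$ one has $m=n-1$ and $w=t-w=b/2$.
\end{lemma}

\begin{proof}
Since $f^*D$ has degree $mn\deg D$ on $\Gamma$, one can assume that $D=0$.
The restriction of $\OO(C)$ to $C$ is $f^*K_Y^{-1}$, so
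$\Gamma^2=-mn(2g-2)-2w$. The canonical class of $X\times X$ has degree
$2m(2g_X-2)$ on $\Gamma$, and adjunction gives
\[\chi(\OO_\Gamma)=mn(g-1)+w-m(2g_X-2)=w-mn(g-1)-mb.\]
As $Q_L$ has degree $mb$ on $\Gamma$, it follows that
$\chi(Q_L|_\Gamma)=w-mn(g-1)$. The first formula follows by Serre duality,
because $H_L^\Gamma=\omega_\Gamma\tensor Q_L^{-1}|_\Gamma$. The second
follows by subtracting $\Gamma\cdot(R-\Gamma)=2w-t$. Finally
\[R\cdot\Delta=C\cdot\Delta-\Delta^2=-n(2g-2)+(2g_X-2)=b,\]
which gives the last statement.
\end{proof}

% ********************************************************************

\section{A generic vanishing theorem}

For a line bundle $M$ on a subcurve of $R$, and a line bundle $L$ on $X$,
write
\[M_L=M\tensor p_1^*L\tensor p_2^*L^{-1}.\]
Twisting in this way does not change the Euler characteristic. The following
theorem shows that if every twist has sections, then the general twist cannot
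be very special.

\begin{thm}
\label{vanishing}
Let $M$ be a line bundle on $R$ such that $H^0(M_L)\neq 0$ for general
$L\in\Pic^d(X)$. Then there is a subcurve $\Gamma$ such that for general $L$
\[H^0(M_L^\Gamma)=H^0(M_L)\qquad\text{and}\qquad
h^1(M_L^\Gamma)\leq m(\Gamma)^2.\]
In particular $0<h^0(M_L)\leq\chi(M^\Gamma)+m(\Gamma)^2$.
\end{thm}

To define $\Gamma$, let $U\subset\Pic^d(X)$ be the dense open subset on which
$h^0(M_L)$ is minimal. Having chosen a Poincar\'e bundle, the spaces
$H^0(M_L)$ for $L\in U$ are the fibres of a vector bundle on $U$. Let
$\Gamma$ be the union of those components of $R$ on which some section of
$M_L$, for some $L\in U$, is not identically zero. Put $P=M^\Gamma$ and
$m=m(\Gamma)$. Then $H^0(P_L)=H^0(M_L)$ for all $L\in U$. The set
\[\Omega=\{(L,c)\in U\times\Gamma:\text{some section of $P_L$ is nonzero at
$c$}\}\]
is open, and by the choice of $\Gamma$ it is dense in every component of
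$U\times\Gamma$. In the rest of this section $p_1$ and $p_2$ denote the
projections of $\Gamma$, which are finite and flat of degree $m$.

\begin{lemma}
\label{poles}
Let $(L,x,z_1,\dots,z_m)$ be a general point of $\Pic^d(X)\times X^{m+1}$,
and put $Z=z_1+\cdots+z_m$. Then the line bundle $P_L(p_1^*x+p_2^*Z)$ on
$\Gamma$ has global sections with arbitrarily prescribed restriction to the
divisor $p_1^*x$.
\end{lemma}

\begin{proof}
For each $i$ put $L_i=L(x-z_i)$, so that
\[P_{L_i}=P_L\big(p_1^*x-p_1^*z_i-p_2^*x+p_2^*z_i\big).\]
Multiplication by the section defining the effective divisor
\[D_i=p_1^*z_i+p_2^*(x+Z-z_i)\]
embeds $P_{L_i}$ in $P_L(p_1^*x+p_2^*Z)$. Taking sections and restricting to
$p_1^*x$ gives a linear map
\begin{equation}
\label{ev}
\bigoplus_{i=1}^m H^0(P_{L_i})\lra
H^0\big(P_L(p_1^*x+p_2^*Z)|_{p_1^*x}\big).
\end{equation}
Let $B\subset\Pic^d(X)\times X^{m+1}$ be the open subset on which all the
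$L_i$ lie in $U$. The maps \eqref{ev} are the fibres of a morphism of vector
bundles on $B$. Since $B$ is irreducible, it is enough to find one point of
$B$ at which \eqref{ev} is surjective.

Choose $x\in X$ so that $\pi(x)$ is not a branch point, and so that every
point of $p_1^{-1}(x)$ lies in the image of $\Omega$ in $\Gamma$. This
excludes only finitely many $x$. The divisor $p_1^*x$ then consists of $m$
distinct points $c_1,\dots,c_m$. Now make the special choice
\[z_i=p_2(c_i),\qquad\text{so that}\qquad c_i=(x,z_i).\]
The points $x,z_1,\dots,z_m$ are distinct. For each $i$, the line bundles $L$
satisfying $(L_i,c_i)\in\Omega$ form a nonempty open subset of $\Pic^d(X)$.
Choose $L$ in the intersection of these $m$ subsets.

The divisor $D_i$ contains $c_j$ for every $j\neq i$, and does not contain
$c_i$. So the image of the $i$th summand of \eqref{ev} vanishes at the points
$c_j$ with $j\neq i$, and by the choice of $L$ it does not vanish at $c_i$.
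Hence \eqref{ev} is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
Take a general pair $(L,Z)$ and put $P'=P_L(p_2^*Z)$. By Lemma \ref{poles},
for all but finitely many $x\in X$ the connecting map of the sequence
\[0\lra P'\lra P'(p_1^*x)\lra P'(p_1^*x)|_{p_1^*x}\lra 0\]
is zero, so that $H^1(P')\to H^1(P'(p_1^*x))$ is injective. By Serre duality
this means that every section of $\omega_\Gamma\tensor P'^{-1}$ vanishes on
$p_1^*x$. The curve $\Gamma$ is reduced and each of its components dominates
$X$, so a section vanishing on infinitely many fibres of $p_1$ is zero. Thus
$H^1(P')=0$. Since $P'/P_L$ has length $\deg p_2^*Z=m^2$, it follows that
$h^1(P_L)\leq m^2$.
\end{proof}

\begin{cor}
\label{novanish}
If $\chi(M^\Gamma)\leq -m(\Gamma)^2$ for every subcurve $\Gamma$, then
$H^0(M_L)=0$ for general $L\in\Pic^d(X)$.\qed
\end{cor}

Theorem \ref{vanishing} and Corollary \ref{novanish} apply to the families
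$Q_L(f^*D)$ for any fixed divisor $D$ on $Y$. After replacing $L$ by $L^{-1}$
they also apply to the families $H_L(-f^*D)$.

\begin{example}
The error term in Theorem \ref{vanishing} cannot be omitted. Suppose that
$\pi$ is an \'etale double covering with involution $\tau$. Then $R\isom X$,
$m(R)=1$ and $M_L=M\tensor L\tensor\tau^*L^{-1}$. Take $d=0$, and take $M$
with norm $K_Y$ and with $h^0(M)$ odd. By Mumford's parity theorem \cite{Mu}
such $M$ exist and $h^0(M_L)$ is odd for all $L$. Since $\chi(M)=0$, the
bound $h^1(M_L)\leq 1$ is attained.
\end{example}

% ********************************************************************

\section{The image and the fibres}

The aim of this section is to convert vanishing statements on $R$ into
information about the direct image map. Part (c) of the next lemma recovers
$L$ from a tangent space, in the spirit of the uniqueness arguments for
secant varieties in \cite{CC}.

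\begin{lemma}
\label{translate}
Let $\pi$ be any covering.
\begin{itemize}
\item[(a)] The conclusion of Theorem \ref{general}(a) holds if and only if
$H^0(H_L)=0$ for some $L\in\Pic^d(X)$.
\item[(b)] If $H^1(H_L)=0$ for some $L\in\Pic^d(X)$, then the conclusion of
Theorem \ref{general}(b) holds.
\item[(c)] If $H^1(H_L(-f^*y))=0$ for some $L\in\Pic^d(X)$ and $y\in Y$, then
the conclusion of Theorem \ref{general}(c) holds.
\end{itemize}
\end{lemma}

\begin{proof}
Each of the three vanishing conditions is open in $L$. If $H^0(H_L)=0$ then
$\kappa_L$ is surjective by Lemma \ref{sequence}, so the map from $\Pic^d(X)$
to the stack of bundles of the given rank and degree is smooth at $L$. This
stack is irreducible and the stable bundles form a nonempty open substack, so
the image contains a general stable bundle. The converse follows from generic
smoothness. This proves (a).

For (b), consider the scheme of triples $(L,L',\psi)$, where $L$ and $L'$ lie
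in $\Pic^d(X)$ and $\psi\colon\pi_*L\to\pi_*L'$ is an isomorphism. It is of
finite type. Let $W$ be an irreducible component with its reduced structure,
let $q_1,q_2\colon W\to\Pic^d(X)$ be the projections, and assume that $q_1$
is dominant. At a general point of $W$ the derivative $dq_1$ is surjective
and $\kappa_L$ is injective. The two families of direct images are isomorphic
over $W$, so after identifying them by $\psi$ one has
\[\kappa_L\circ dq_1=\kappa_{L'}\circ dq_2.\]
The left hand side has rank $g_X$. It follows that $dq_2$ is surjective, that
$\kappa_{L'}$ is injective, and that
\begin{equation}
\label{same}
\im\kappa_L=\im\kappa_{L'},\qquad\ker dq_1=\ker dq_2.
\end{equation}
The image of $W$ in $\Pic^d(X)\times\Pic^d(X)$ therefore has dimension $g_X$,
and its general fibre over the first factor is finite. There are only
finitely many components $W$, which proves (b).

The hypothesis of (c) implies that of (b), so the above discussion applies.
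Since $q_1$ and $q_2$ are both dominant, the hypothesis of (c) holds for both
$L$ and $L'$ at a general point of $W$. Now if $H^1(H_L(-f^*y))=0$ then the
global sections of $f_*H_L$ generate it at $y$, and hence generically. By
Lemma \ref{sequence} these sections form the annihilator of $\im\kappa_L$,
and $\pi_*\OO_X\subset\sEnd E$ is the subsheaf of endomorphisms orthogonal to
all of them. Thus $\im\kappa_L$ determines the subalgebra
$\pi_*\OO_X\subset\sEnd E$, and similarly for $L'$.

By \eqref{same}, conjugation by $\psi$ identifies the two subalgebras. It
therefore induces an automorphism of the $\OO_Y$-algebra $\pi_*\OO_X$, and
$L'\isom\tau^*L$ for some automorphism $\tau$ of $X$ over $Y$. This is a
closed condition on $(L,L')$, so it holds on the whole of $W$.
\end{proof}

\begin{thm}
\label{criteria}
Let $\pi\colon X\to Y$ be any covering. In the following conditions $m$, $w$
and $t$ denote the invariants of a subcurve of $R$.
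\begin{itemize}
\item[(a)] If $w\geq mn(g-1)+m^2$ for every subcurve, then the conclusion of
Theorem \ref{general}(a) holds. If $w<mn(g-1)$ for some subcurve, it fails.
\item[(b)] If $t-w\leq mn(g-1)-m^2$ for every subcurve, then the conclusion
of Theorem \ref{general}(b) holds.
\item[(c)] If $t-w\leq mn(g-2)-m^2$ for every subcurve, then the conclusion
of Theorem \ref{general}(c) holds.
\end{itemize}
\end{thm}

\begin{proof}
Fix $y\in Y$. By Lemma \ref{chi} and Corollary \ref{novanish}, the three
hypotheses imply respectively that $H_L$, $Q_L$ and $Q_L(f^*y)$ have no
sections for general $L$. By Serre duality these are the three conditions of
Lemma \ref{translate}. On the other hand, if $w<mn(g-1)$ for some subcurve
$\Gamma$ then $\chi(H_L^\Gamma)>0$, so that $H^0(H_L)\neq 0$ for all $L$.
\end{proof}

When the monodromy is doubly transitive the only subcurve is $R$ itself, for
which $m=n-1$ and $w=t-w=b/2$. Substituting these values and using
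\eqref{rh} gives Theorem \ref{every}. Note also that the graph of a
nontrivial automorphism of $X$ over $Y$ is a subcurve with $m=1$, so in this
case there are no such automorphisms when $n\geq 3$.

\begin{example}
\label{factor}
Suppose that $\pi$ factors through an \'etale covering $Y'\to Y$ of degree at
least two. The pairs $(x,x')\in C$ with different images in $Y'$ form a
subcurve which does not meet the rest of $C$. This subcurve has $w=0$, so the
direct image map is not dominant, however large $g_X$ may be.
\end{example}

% ********************************************************************

\section{Stability}

Suppose that every direct image has a destabilising subbundle. In general
this subbundle must survive all deformations of $L$, and that forces $H_L$ to
have many sections. First order arguments of this kind are standard in the
study of Harder--Narasimhan strata; compare the treatment of isomonodromic
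deformations by Landesman and Litt \cite{LL}. The additional ingredient here
is Theorem \ref{vanishing}.

Let $n'$ be the largest degree over $\C(Y)$ of an intermediate field
$\C(Y)\subset K\subsetneq\C(X)$. Thus $n'\leq n/2$.

\begin{prop}
\label{unstable}
Suppose that $\pi_*L$ is not stable for any $L\in\Pic^d(X)$. Then there is a
subcurve $\Gamma$ such that
\[w(\Gamma)+(n-n')(g-1)\leq m(\Gamma)^2.\]
\end{prop}

\begin{proof}
Consider pairs $(L,F)$, where $F\subset E=\pi_*L$ is a nonzero proper
subbundle with $\mu(F)\geq\mu(E)$. They are parametrised by an open subset of
a relative Quot scheme, which has countably many irreducible components. One
of these components, say $T$, dominates $\Pic^d(X)$. Give $T$ its reduced
structure and take a general point $(L,F)$. Let $k$ be the rank of $F$ and
put $G=E/F$.

By generic smoothness, every first order deformation of $L$ extends to one of
the pair $(L,F)$. So the composite
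\[H^1(\OO_X)\lra H^1(\sEnd E)\lra H^1(\sHom(F,G))\]
is zero. Put $V=\sHom(G,F)\tensor K_Y$, considered as a subbundle of
$\sEnd E\tensor K_Y$. By Serre duality and Lemma \ref{sequence}, every global
section of $V$ is a section of
\[V'=V\cap f_*H_L.\]

The subbundle $V'\subset V$ is orthogonal to the image of
$\pi_*\OO_X\to\sHom(F,G)$. At the generic point of $Y$, the kernel of this
map consists of the elements of $\C(X)$ which preserve the generic fibre of
$F$. This is a subfield containing $\C(Y)$, and it is a proper subfield
because the generic fibre of $E$ is one-dimensional over $\C(X)$. Hence
\[\operatorname{rank}V'\leq k(n-k)-(n-n').\]
On the other hand $\mu(F)\geq\mu(G)$, so Riemann--Roch gives
\[h^0(V')=h^0(V)\geq k(n-k)(g-1).\]
Fix an effective divisor $D$ of degree $g-1$ on $Y$. Vanishing on $D$ imposes
at most $(g-1)\operatorname{rank}V'$ conditions on sections of $V'$, so for
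general $L$
\[h^0\big(H_L(-f^*D)\big)\geq h^0(V'(-D))\geq (n-n')(g-1)>0.\]
Now apply Theorem \ref{vanishing} to the family $H_L(-f^*D)$. By Lemma
\ref{chi} one has $\chi\big(H_L(-f^*D)^\Gamma\big)=-w(\Gamma)$, and the
result follows.
\end{proof}

A doubly transitive group is primitive, so in the situation of Theorem
\ref{stable} one has $n'=1$ and $\Gamma=R$. By \eqref{rh} the inequality of
Proposition \ref{unstable} then reads $g_X-g\leq(n-1)^2$. Since stability is
an open condition, this proves Theorem \ref{stable}.

% ********************************************************************

\section{General coverings}

It remains to remove the error term when $\pi$ is general. Following Coskun,
Larson and Vogt \cite{CLV1}, I start with an \'etale covering, glue pairs of
points in its fibres, and smooth the resulting nodes. The point is that each
node contributes a new tangent vector to the family of direct images, until
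there is no room for any more.

\begin{prop}
\label{natural}
Put $\delta=b/2$, and let $D$ be an effective divisor on $Y$ with
$0\leq\deg D\leq g-2$. For a general covering in $\mathcal H_{n,b}$ and a
general $L\in\Pic^d(X)$ one has
\[h^0\big(H_L(-f^*D)\big)=\max\big\{0,\ n(n-1)(g-1-\deg D)-\delta\big\}.\]
Equivalently, at most one cohomology group of $H_L(-f^*D)$ is nonzero.
\end{prop}

Theorem \ref{general} follows from this proposition and Lemma
\ref{translate}. Indeed, by \eqref{rh} and Lemma \ref{chi},
\[\chi\big(H_L(-f^*D)\big)=N-g_X-n(n-1)\deg D.\]
For parts (a) and (b) take $D=0$. For part (c) take $D$ to be a point; this
is allowed because the hypothesis of (c), together with $b>0$, forces
$g\geq 3$.

\begin{proof}[Proof of Proposition \ref{natural}]
Put $e=n(n-1)(g-1-\deg D)$. It will be useful to allow singular coverings.
Given any finite flat map $\pi\colon X\to Y$ and a line bundle $L$ on $X$,
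put $E=\pi_*L$ and
\[V(\pi,L)=H^0\big((\sEnd E/\pi_*\OO_X)^\vee\tensor K_Y(-D)\big).\]
This is the space of sections of $\sEnd E\tensor K_Y$ which vanish on $D$ and
annihilate the image of $H^1(\OO_X)\to H^1(\sEnd E)$. When $X$ is smooth it
is $H^0(H_L(-f^*D))$. The inclusion $\pi_*\OO_X\subset\sEnd E$ is locally
split by evaluation on a generator of $L$, and the same holds in families, so
$\dim V(\pi,L)$ is upper semicontinuous. By Lemma \ref{chi} and the
irreducibility of $\mathcal H_{n,b}$, it is enough to find one pair $(\pi,L)$
with $\pi\in\mathcal H_{n,b}$ and $\deg L=d$ such that
\begin{equation}
\label{goal}
\dim V(\pi,L)\leq\max\{0,e-\delta\}.
\end{equation}

The fundamental group of $Y$ maps onto a free group of rank two, so there is
a connected \'etale covering $\pi_0\colon X_0\to Y$ of degree $n$ with
monodromy group $S_n$. Its residual curve $R_0$ is irreducible. Let $L_0$ be
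a general line bundle of degree $d-\delta$ on $X_0$. Then
\[\chi\big(Q_{L_0}(f^*D)\big)=-e\leq-(n-1)^2,\]
so Corollary \ref{novanish} shows that $H^0(Q_{L_0}(f^*D))=0$. It follows
that $E_0=\pi_{0*}L_0$ is simple and that $V_0=V(\pi_0,L_0)$ has dimension
$e$. Choose $\delta$ general points $c_i=(x_i,x_i')$ of $R_0$. They lie over
distinct points $y_i\in Y$ outside $D$, and the sections in $V_0$ vanishing
at all of them form a space of dimension $\max\{0,e-\delta\}$.

Let $S$ be a neighbourhood of $A_0=L_0(x_1+\cdots+x_\delta)$ in $\Pic^d(X_0)$
over which a Poincar\'e bundle can be trivialised along each of the points
$x_i$ and $x_i'$, and fix such trivialisations. For
$(A,\lambda)\in S\times\C^\delta$ let $E_{A,\lambda}\subset\pi_{0*}A$ be the
subsheaf of sections $s$ satisfying
\[s(x_i)=\lambda_i\,s(x_i')\qquad(1\leq i\leq\delta).\]
This is a family of vector bundles on $Y$ with $E_{A_0,0}=E_0$. Let
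$V'(A,\lambda)$ be the space of sections of $\sEnd E_{A,\lambda}\tensor K_Y$
which vanish on $D$ and annihilate the image of the Kodaira--Spencer map of
the family.

I first compute $V'(A_0,0)$. Since
$E_{A,0}=\pi_{0*}\big(A(-x_1-\cdots-x_\delta)\big)$, the directions tangent
to $S$ cut out the space $V_0$. For the direction $\lambda_i$, choose a local
coordinate $z$ at $y_i$, and local frames $e_1,\dots,e_n$ of $A_0$ on the $n$
sheets, where $e_1$ and $e_2$ extend the chosen trivialisations at $x_i$ and
$x_i'$. Near $y_i$ the bundle $E_{A_0,\lambda}$ has basis
\[ze_1,\quad e_2+\lambda_ie_1,\quad e_3,\ \dots,\ e_n.\]
It is therefore obtained from $E_0$ by applying $1+\lambda_iz^{-1}u$, where
$u$ sends $e_2$ to $ze_1$ and kills the other basis vectors of $E_0$. Up to
sign, the corresponding Kodaira--Spencer class pairs with $\varphi\in V_0$ to
give
\[\operatorname{Res}_{y_i}z^{-1}\operatorname{tr}(u\varphi).\]
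In the description of Lemma \ref{sequence}, the matrix unit $u$ is a
generator of $Q_{L_0}$ on the sheet of $R_0$ through $c_i$ and is zero on the
other sheets. So this residue vanishes precisely when $\varphi$ vanishes at
$c_i$. Hence
\[\dim V'(A_0,0)=\max\{0,e-\delta\}.\]

Near $(A_0,0)$ the bundles $E=E_{A,\lambda}$ are simple, so the spaces
$H^1(\sEnd E)$ form a vector bundle. The space $V'(A,\lambda)$ is dual to the
cokernel of the map
\[T_{(A,\lambda)}(S\times\C^\delta)\oplus H^0\big(\sEnd E(D)|_D\big)\lra
H^1(\sEnd E)\]
given by the Kodaira--Spencer map and the connecting map. Its dimension is
thus upper semicontinuous, and one can fix a point $(A,\lambda)$ with all
$\lambda_i$ nonzero at which $\dim V'(A,\lambda)\leq\max\{0,e-\delta\}$.

Let $\pi_1\colon X_1\to Y$ be the nodal covering obtained from $X_0$ by
identifying $x_i$ with $x_i'$ for each $i$. Where all the $\lambda_i$ are
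nonzero, the family $E_{A,\lambda}$ is the direct image of a family of line
bundles of degree $d$ on $X_1$. Let $L_1$ be the line bundle at the chosen
point. The Kodaira--Spencer map there factors through $H^1(\OO_{X_1})$, so
$V(\pi_1,L_1)\subset V'(A,\lambda)$. Thus $(\pi_1,L_1)$ satisfies
\eqref{goal}.

The last step is to smooth the nodes. Write $L_1=\OO(B)$ for a divisor $B$
which avoids the fibres over the points $y_i$. Choose disjoint small discs
$|z|<2$ around the $y_i$ which avoid the image of $B$. Over each disc $X_1$
is the disjoint union of $n-2$ trivial sheets and the curve $v^2=z^2$. For
small $\epsilon\in\C$ replace this curve by $v^2=z^2-\epsilon$. Over the
annulus $1<|z|<2$ the new curve still has two sheets, namely
$v=\pm z\sqrt{1-\epsilon/z^2}$, so it can be glued to the rest of $X_1$ as
before. This gives a holomorphic family of finite flat coverings
$\pi^\epsilon\colon X^\epsilon\to Y$, and $B$ defines a family of line
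bundles $L^\epsilon$ on them. By semicontinuity $(\pi^\epsilon,L^\epsilon)$
satisfies \eqref{goal} for small $\epsilon$.

For $\epsilon\neq 0$ the curve $X^\epsilon$ is smooth and $\pi^\epsilon$ is
simply branched over $2\delta=b$ points. Its monodromy group contains that of
$\pi_0$ and is therefore $S_n$. So $X^\epsilon$ is connected and there are no
intermediate coverings. Hence $\pi^\epsilon$ lies in $\mathcal H_{n,b}$,
which completes the proof.
\end{proof}

% ********************************************************************

\end{document}
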